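\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\V}{\mathsf V}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}

\title{The Width of the Nonuniqueness Phase\\ in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini and Schramm proved that percolation on a transitive planar hyperbolic graph has a nonempty phase $(p_c,p_u)$ with infinitely many infinite clusters. We determine how narrow this phase can be, for bond and for site percolation on periodic tilings, in terms of the curvature per edge $\kappa$. The optimal bound is given by periodic trees. In particular, $p_u-p_c\ge\max\{2\kappa/(1+\kappa),\,1-8^{-\kappa}\}$, which improves the bound $\kappa$ of Lyons and Gaboriau. For bond percolation we also prove that $\sqrt{p_cp_u}+\sqrt{(1-p_c)(1-p_u)}\le2^{-\kappa/2}$. Thus, when degrees and tiles are bounded, the width is at least of order $\sqrt\kappa$. We obtain square root bounds for unimodular transitive graphs and for Voronoi percolation as well.
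\end{abstract}

\section{Introduction}

This paper asks how much nonuniqueness is forced by a given amount of negative curvature. Background on percolation on nonamenable graphs, and on the Mass Transport Principle, can be found in \cite{LP}.

\bigskip\noindent{\bf Percolation on hyperbolic tilings.}
By a {\bf periodic tiling} we mean a locally finite tiling of $\hh$ by compact polygons that is invariant under a discrete cocompact group of isometries. We require its graph $G$ to be simple and each tile to be bounded by a cycle, and we identify the tiling with $G$. Every transitive, nonamenable, planar graph with one end arises in this way \cite[Proposition 2.1]{BS}. As usual, $p_c$ and $p_u$ are the thresholds for the existence and for the uniqueness of an infinite cluster in Bernoulli percolation.

Divide $\hh$ by a torsion-free, orientation-preserving subgroup of finite index, and suppose that the resulting closed surface has $\V$ vertices, $\E$ edges and $\F$ tiles. The positive numbers
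\[
\kappa(G):=\frac{\E-\V-\F}{\E},\qquad \beta(G):=\frac{\E-\V-\F}{\V}
\]
do not depend on the subgroup. We call them the {\bf curvature} per edge and per vertex. For the tiling by $k$-gons with vertex degree $d$, we have $\kappa=1-2/d-2/k$.

Following work of Lalley \cite{Lal}, Benjamini and Schramm \cite[Theorem 1.1]{BS} proved that $0<p_c<p_u<1$ for transitive $G$. The inequality $p_c<p_u$ was later extended to unimodular planar maps of negative curvature \cite{AHNR}, to nonamenable quasi-transitive hyperbolic graphs \cite{H19}, and recently, for bond percolation, to all nonamenable quasi-transitive graphs \cite{OAI}. As for the width of the phase, the work of Lyons \cite{Lyo} and Gaboriau \cite{Gab} gives
\begin{equation}\label{e.old}
p_u-p_c\ge\kappa
\end{equation}
for bond percolation on transitive $G$. A refinement involving the percolation probability appears in \cite{LPS}, and Delfosse and Z\'emor \cite{DZ} obtained better bounds for the self-dual regular tilings. We know of no earlier bound in terms of $\kappa$ alone that improves on \eqref{e.old}.

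We find the best possible bound of this kind. For a finite graph $X$, let $\kappa(X):=1-|\V(X)|/|\E(X)|$, and let $\rho(X)$ be the exponential growth rate of the number of nonbacktracking walks in $X$. Set
\[
w(s):=\inf\{1-1/\rho(X):\ \kappa(X)>s\},\qquad 0<s<1.
\]
For connected $X$, the number $1-1/\rho(X)$ is the value of $p_u-p_c$ on the tree that covers $X$.

\begin{theorem}\label{t.width}
For bond percolation, and also for site percolation,
\[
\inf\{p_u(G)-p_c(G):\ G\text{ is a periodic tiling with }\kappa(G)>s\}=w(s)
\]
for every $s\in(0,1)$. Moreover, every periodic tiling satisfies
\begin{equation}\label{e.explicit}
p_u-p_c\ge\max\Bigl\{\frac{2\kappa}{1+\kappa},\ 1-8^{-\kappa}\Bigr\}.
\end{equation}
For site percolation, $\kappa$ may be replaced in \eqref{e.explicit} by the larger number $\beta/(1+\beta)$.
\end{theorem}

The first term in \eqref{e.explicit} is asymptotically attained by the regular tilings of any fixed degree, as the tiles grow. The second is asymptotically attained at $\kappa=1/(3m)$ for every integer $m\ge1$ (Remark \ref{r.sharp}).

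These extremal examples have very large tiles. When the degrees and the tiles are bounded, a bound linear in $\kappa$ has the wrong order.

\begin{theorem}\label{t.root}
Bond percolation on a periodic tiling satisfies
\begin{equation}\label{e.root}
\sqrt{p_cp_u}+\sqrt{(1-p_c)(1-p_u)}\le2^{-\kappa/2}.
\end{equation}
The same holds for site percolation, with $\beta$ in place of $\kappa$, provided that $p_c>1/3$ and $p_u<2/3$.
\end{theorem}

The base $2$ in \eqref{e.root} cannot be replaced by any number larger than $8$.

\begin{corollary}\label{c.root}
Suppose that all degrees are at most $\Delta$ and all tiles have at most $\Delta$ sides. Then, for bond percolation,
\[
p_u-p_c\ge\frac{2\sqrt{\Delta-2}}{\Delta-1}\,\sqrt{1-2^{-\kappa}}\,.
\]
\end{corollary}

For example, take the tiling with five squares at each vertex, and cut each square into an $m\times m$ grid. Then \eqref{e.old} guarantees a width of order $m^{-2}$, while the corollary gives order $m^{-1}$.

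We do not determine the optimal exponent under the hypotheses of the corollary. For site percolation on triangulations, however, we show that even the order $\sqrt\beta$ is not attained.

\begin{theorem}\label{t.tri}
Let $G_n$ be periodic tilings by triangles, with uniformly bounded degrees and $\beta(G_n)\to0$. Then, for site percolation, $\bigl(p_u(G_n)-p_c(G_n)\bigr)/\sqrt{\beta(G_n)}\to\infty$.
\end{theorem}

Inequality \eqref{e.old} holds on every infinite unimodular transitive graph, with $\kappa:=2\beta/d$. Here $d$ is the degree and $\beta$ is the first $\ell^2$-Betti number, so that $2+2\beta$ is the expected degree in the free uniform spanning forest. The square root survives in this generality.

\begin{theorem}\label{t.general}
Bond percolation on an infinite, connected, locally finite, unimodular transitive graph satisfies
\[
p_u-p_c\ge\tfrac1{10}\sqrt{\kappa\,p_c(1-p_c)}\,.
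\]
\end{theorem}

\bigskip\noindent{\bf Percolation in $\hh$.}
Let $p_c(\lambda)$ be the critical probability for Poisson--Voronoi percolation of intensity $\lambda$ in $\hh$. It is shown in \cite[Theorem 1.5]{BS} that $0<p_c(\lambda)\le\frac12-\frac1{4\pi\lambda+2}$. Hansen and M\"uller proved that $p_c(\lambda)\to1/2$ as $\lambda\to\infty$ \cite{HM1}, and that $p_c(\lambda)\sim\pi\lambda/3$ as $\lambda\to0$ \cite{HM2}. We improve the explicit bound at every intensity.

\begin{theorem}\label{t.vor}
For every $\lambda>0$,
\[
p_c(\lambda)\le\frac12-\frac1{2\pi\lambda+2}
\qquad\text{and}\qquad
p_c(\lambda)\le\max\Bigl\{\frac13,\ \frac12-\frac12\sqrt{1-2^{-1/(2\pi\lambda)}}\Bigr\}.
\]
\end{theorem}

In particular, $\frac12-p_c(\lambda)$ is at least of order $\lambda^{-1/2}$ for large $\lambda$. This excludes the rate $\lambda^{-2/3}$ guessed at the end of \cite{BS}.

\medskip
The planar proofs take place on closed surfaces of large injectivity radius. Such surfaces were already used in \cite{BS}, and the homology carried by a percolation on them was used to bound $p_c$ in \cite{DZ}. The open and closed parts of a configuration share the homology of the surface, so one of them must carry a large part of it. For Theorem \ref{t.width}, we turn this homology into a subgraph that is locally a tree of large growth, somewhat as forests are used in \cite{LPV}. For Theorem \ref{t.root}, we show that the expected number of homology classes carried by a subcritical percolation is subexponential in the size of the surface. Theorem \ref{t.general} has a separate proof. The paper ends with some questions.

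\section{Notation and Preliminaries}

Let $G$ be a periodic tiling. For bond percolation, let $p_c^*$ be the critical probability of the dual graph. For site percolation, let $p_c^*$ be that of the matching graph, in which two vertices are adjacent if they lie on a common tile. Both $p_c$ and $p_c^*$ are positive, since degrees are bounded. We use the duality relation
\begin{equation}\label{e.dual}
p_u=1-p_c^*.
\end{equation}
See \cite[Theorem 3.8]{BS} and \cite[Chapter 8]{LP} for bond percolation, and \cite{GL} for site percolation.

A {\bf marked surface} is a closed, connected, orientable surface $\Sigma$ with a triangulation $T$, each vertex of which is marked as {\bf always open}, {\bf always closed} or {\bf free}. Loops and multiple edges are allowed. We write $g$ for the genus and $N$ for the number of free vertices. Under $\PP_p$, the free vertices are open independently with probability $p$, and closed otherwise. Let $H$ be the graph spanned by the vertices that are not always closed, and $H^*$ the graph spanned by those that are not always open.

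A marked surface has {\bf bond type} if $T$ is the barycentric subdivision of a map whose vertices are always open, whose face centers are always closed, and whose edge midpoints are free. Then $H$ and $H^*$ are subdivisions of the map and of its dual, and free vertices have degree $2$ in both.

A marked surface has {\bf site type} if no vertex is always open and no edge joins two always closed vertices. Site percolation on a map takes this form after we put an always closed vertex in each nontriangular face and join it to the corners of that face.

All homology has coefficients in $\mathbb Z/2$. The {\bf rank} of a subgraph of $T$ is the dimension of the subspace of $H_1(\Sigma)$ spanned by its cycles. Deleting a vertex lowers the rank by at most the degree of that vertex. Let $r$ and $r^*$ be the ranks of the graphs spanned by the open and by the closed vertices.

\begin{lemma}\label{l.rank}
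Every configuration satisfies $r+r^*=2g$.
\end{lemma}

\begin{proof}
Let $O$ be the union of the cells of $T$ all of whose vertices are open, and define $O^*$ likewise for closed vertices. Then $\Sigma\setminus O$ deformation retracts onto $O^*$, so $r^*$ is the rank of the map $H_1(\Sigma\setminus O)\to H_1(\Sigma)$. By Poincar\'e--Lefschetz duality, this is the rank of $H^1(\Sigma,O)\to H^1(\Sigma)$, which is the dimension of the kernel of $H^1(\Sigma)\to H^1(O)$. The last map is dual to $H_1(O)\to H_1(\Sigma)$, and so has rank $r$.
\end{proof}

Consider a locally finite graph whose vertices are free or always open. Let $S$ be a finite set of vertices, $x\in S$ and $y\notin S$. Denote by $A(x,S,y)$ the event that there is a path from $x$ to $y$ all of whose vertices, other than $y$, are open and lie in $S$. Put
\[
\varphi_p(x,S):=\sum_{y\notin S}\PP_p[A(x,S,y)].
\]
The next lemma is due to Duminil-Copin and Tassion \cite{DT}; see \cite{Tang} for general graphs. We give the proof in our setting.

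\begin{lemma}\label{l.phi}
Suppose that $a<a'<1$ and that $\PP_{a'}$-a.s.\ there is no infinite open cluster. Then for every vertex $x$ and every $\delta>0$ there is a finite connected set $S\ni x$ with $\varphi_a(x,S)\le\delta$.
\end{lemma}

\begin{proof}
Replacing $S$ by the component of $x$ in $S$ does not change $\varphi$. So if the lemma fails, then $\varphi_p(x,S)\ge\delta$ for all finite $S\ni x$ and all $p\ge a$.

Fix a finite set $\Lambda\ni x$, and declare the vertices outside $\Lambda$ open. Let $C$ be the union of their open clusters, and let $\mathcal S$ be the set of vertices that are neither in $C$ nor adjacent to $C$. Conditioning on $C$ does not affect the states in $\mathcal S$. If $x\in\mathcal S$ and $A(x,\mathcal S,y)$ occurs, then $y$ is a closed neighbor of $C$. Hence $y$ is free and is pivotal for $\{x\in C\}$. Russo's formula gives $\frac d{dp}\PP_p[x\in C]\ge\delta\,\PP_p[x\in\mathcal S]$ for $p\ge a$, and therefore
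\[
\PP_{a'}[x\in C]\ge\delta(a'-a)\,\PP_{a'}[x\in\mathcal S].
\]
As $\Lambda$ exhausts the graph, the left side tends to $0$ and the right side to $\delta(a'-a)$, a contradiction.
\end{proof}

\begin{definition}\label{d.sub}
Let $a,a^*\in(0,1)$ and $\gamma>0$. A family of marked surfaces is {\bf $(a,a^*,\gamma)$-subcritical} if there is a constant $C_0$ with the following property. For every $\delta\in(0,1/2)$ there is an integer $L$ such that, for every integer $M>L$, some member of the family has a set $D$ of vertices satisfying:
\begin{enumerate}
\item[(a)] $|\V(T)|+|\E(T)|\le C_0N$, $\ 2g\ge(\gamma-\delta)N$, and $\sum_{x\in D}\deg_Tx\le\delta N$.
\item[(b)] Every cycle of length at most $M$ in $T-D$ is null-homologous.
\item[(c)] In the graph $H-D$, every vertex $x$ lies in a set $S_x$ with $|S_x|\le L$ and $\varphi_a(x,S_x)\le\delta$. The same holds in $H^*-D$, with $a^*$ in place of $a$ and with open and closed interchanged.
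\end{enumerate}
\end{definition}

\begin{lemma}\label{l.quot}
Let $G$ be a periodic tiling, $0<a<p_c$ and $0<a^*<1-p_u$. The quotients of $G$, marked as above, form an $(a,a^*,\gamma)$-subcritical family, with $\gamma=\kappa$ for bond percolation and $\gamma=\beta$ for site percolation. In the definition, one may use $D=\emptyset$ and any quotient of sufficiently large injectivity radius.
\end{lemma}

\begin{proof}
Part (a) follows from Euler's formula. Mark $\hh$ in the same way as the quotients. By \eqref{e.dual}, Lemma \ref{l.phi} applies to both $H$ and $H^*$ in $\hh$. There are finitely many orbits of vertices, so the sets it provides can be chosen with size at most some $L$. Surface groups are residually finite, so there are quotients of arbitrarily large injectivity radius. Once this radius is large enough, (b) holds, and each of the chosen sets embeds together with its neighborhood. This gives (c).
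\end{proof}

\section{The Optimal Width}

\begin{proposition}\label{p.width}
Suppose that there is an $(a,a^*,\gamma)$-subcritical family, with $a+a^*<1$. If it has bond type, then $1-a-a^*\ge w(s)$ for all $0<s<\gamma$. If it has site type, the same holds for all $0<s<\gamma/(1+\gamma)$.
\end{proposition}

\begin{proof}
Set $t:=a+a^*$. It suffices to construct a finite graph $X$ with $\kappa(X)>s$ and $\rho(X)\le1/t$. Take a surface as in Definition \ref{d.sub}, with $\delta$ small and $M$ large.

Sample a configuration from $\PP_{a/t}$, and independently \emph{retain} each free vertex with probability $t$. A free vertex is then open and retained with probability $a$, and closed and retained with probability $a^*$.

In the graph spanned by the open vertices outside $D$, choose a maximal spanning forest. Add to it edges whose fundamental cycles form a basis for the homology carried by this graph. Do the same with the closed vertices. These choices are made without looking at which vertices are retained. Let $Y_0$ be the disjoint union of the two resulting graphs. No cycle of $Y_0$ is null-homologous, so its girth exceeds $M$. By Lemma \ref{l.rank}, its cycle space has dimension at least $2g-\delta N\ge(\gamma-2\delta)N$.

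For a walk $\pi$, let $n(\pi)$ be its number of visits to free vertices, not counting its last vertex. For $x\in \V(Y_0)$, use the set $S_x$ that corresponds to the state of $x$, and put
\[
\Phi_x:=\sum_\pi t^{n(\pi)}.
\]
The sum is over the paths in $Y_0$ that start at $x$ and end at their first vertex outside $S_x$. Since $M\ge L+1$, any $L+1$ vertices span a forest in $Y_0$, so these paths have distinct endpoints. Also, $t^{n(\pi)}$ is the conditional probability that the free vertices counted by $n(\pi)$ are all retained. Hence
\[
\EE[\Phi_x;\ x\text{ open}]\le\varphi_a(x,S_x)\le\delta,
\]
and the same bound holds with closed in place of open.

Delete from $Y_0$ every $x$ with $\Phi_x>1/2$. Each vertex is deleted with probability at most $4\delta$. We may therefore fix a configuration for which the degrees of the deleted vertices add up to at most $8C_0\delta N$. Next, repeatedly delete vertices of degree at most $1$, which does not change the cycle space. Call the resulting graph $Y$. Each component of $Y$ contains a cycle, so there are at most $C_0N/M$ components. Consequently,
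\begin{equation}\label{e.excess}
|\E(Y)|-|\V(Y)|\ge\gamma'N,\qquad \gamma':=\gamma-2\delta-8C_0\delta-C_0/M.
\end{equation}
We can make $\gamma'$ as close to $\gamma$ as we wish.

We claim that
\begin{equation}\label{e.sum}
\sum_\pi t^{n(\pi)}<\infty,
\end{equation}
where the sum is over all nonbacktracking walks in $Y$. Given such a walk from $x_0$, let $x_{i+1}$ be its first vertex after $x_i$ that is outside $S_{x_i}$, as long as there is one. The piece from $x_i$ to $x_{i+1}$ is a nonbacktracking walk in a forest, so it is one of the paths counted in $\Phi_{x_i}\le1/2$. The last piece is also a path, so there are boundedly many choices for it. Thus the walks with $j$ exits contribute $O(2^{-j})$, which proves \eqref{e.sum}.

In the bond case, every free vertex of $Y$ has degree $2$. Suppressing these vertices gives a graph $X$ with at most $N$ edges and the same value of $|\E|-|\V|$. By \eqref{e.excess} and \eqref{e.sum}, we have $\kappa(X)\ge\gamma'$ and $\rho(X)\le1/t$.

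In the site case, contract one edge at each always closed vertex of $Y$, and call the result $X$. Each vertex of $X$ comes from a star containing exactly one free vertex. So $|\V(X)|\le N$, the value of $|\E|-|\V|$ is unchanged, and $\kappa(X)\ge\gamma'/(1+\gamma')$. The nonbacktracking walks of length $k$ in $X$ lift to distinct nonbacktracking walks $\pi$ in $Y$ with $n(\pi)\le k+1$. Again $\rho(X)\le1/t$.
\end{proof}

The explicit form of our bound comes from an argument of Alon, Hoory and Linial \cite{AHL}.

\begin{lemma}\label{l.ahl}
A finite graph $X$ with $\kappa(X)>0$ has a connected subgraph $X'$ of minimum degree at least $2$ with $\kappa(X')\ge\kappa(X)$. Moreover,
\[
\rho(X)\ge\max\Bigl\{\frac{1+\kappa(X)}{1-\kappa(X)},\ 8^{\kappa(X)}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Deleting a vertex of degree at most $1$ does not decrease $\kappa$. Do this repeatedly, and take the component with the largest $\kappa$. This gives $X'$, and we may assume that $X=X'$.

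Let $J$ be the degree of the head of a uniformly random directed edge, and put $U:=1-2/J$. Then $\EE U=\kappa(X)$. The uniform measure on directed edges is stationary for the nonbacktracking random walk, whose entropy per step is $\EE\log(J-1)$. Hence
\[
\log\rho(X)\ge\EE\log(J-1)=\EE\,\psi(U),\qquad \psi(u):=\log\frac{1+u}{1-u}.
\]
The function $\psi$ is convex on $[0,1)$, which gives the first bound. It agrees with $u\log8$ at $u=0$ and $u=1/3$, so $\psi(u)\ge u\log 8$ for $u\ge1/3$. Since $U$ takes no values in $(0,1/3)$, the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.width}]
Apply Lemma \ref{l.quot} and Proposition \ref{p.width}, and let $a\uparrow p_c$ and $a^*\uparrow1-p_u$. We get $p_u-p_c\ge w(s)$ for all $s<\kappa$ in the bond case, and for all $s<\beta/(1+\beta)$ in the site case. Note that $\beta/(1+\beta)=(\E-\V-\F)/(\E-\F)>\kappa$. Lemma \ref{l.ahl} now gives \eqref{e.explicit} and its site version.

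It remains to show that the infimum is at most $w(s)$. Let $\kappa(X)>s$. By Lemma \ref{l.ahl}, we may assume that $X$ is connected and has minimum degree at least $2$. It is then a subdivision of a graph $X_0$ of minimum degree at least $3$. Embed $X_0$ cellularly in a closed orientable surface, with $f$ faces, and put a cone point of order $k\ge7$ in each face. The Euler characteristic of this orbifold is
\[
|\V(X_0)|-|\E(X_0)|+f/k\le|\E(X_0)|\,(2/k-1/3)<0,
\]
so its universal cover is $\hh$.

The lift of $X_0$ has degrees at least $3$ and faces with at least $7$ sides. If each face is made a regular Euclidean polygon with unit sides, we obtain a CAT(0) complex. So the faces are embedded polygons, and there are no loops or multiple edges. The lift $G_k$ of $X$ is therefore a periodic tiling, and
\[
\kappa(G_k)=\kappa(X)-\frac f{k\,|\E(X)|}>s
\]
for large $k$. Distinct self-avoiding paths from a vertex of $G_k$ project to distinct nonbacktracking walks in $X$. Hence $p_c(G_k)\ge1/\rho(X)$, for bond and for site percolation, and $p_u(G_k)-p_c(G_k)\le1-1/\rho(X)$.
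\end{proof}

\begin{remark}\label{r.sharp}
The regular tilings of degree $d$ have $p_c\ge1/(d-1)$, and $\kappa\to1-2/d$ as the tiles grow. So they asymptotically attain the first term in \eqref{e.explicit}. Now let $X$ be a cubic graph with each edge subdivided into $m$ edges. Then $\kappa(X)=1/(3m)$ and $\rho(X)=2^{1/m}=8^{\kappa(X)}$, so the tilings $G_k$ asymptotically attain the second term. The left side of \eqref{e.root} is always at least $\sqrt{p_c}$. Hence these tilings also show that the base in \eqref{e.root} cannot exceed $8$.
\end{remark}

\section{Counting Homology Classes}

The open vertices carry exactly $2^r$ homology classes. We bound the expectation of this number.

\begin{proposition}\label{p.moment}
Consider a surface satisfying (a)--(c) of Definition \ref{d.sub}. Suppose that it has bond type, or that $a\ge1/3$. Then
\[
\log\EE_a[2^r]\le\bigl(\delta+C_0\,2^{2-M/L}\bigr)N.
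\]
\end{proposition}

We need a variant of the inequality of van den Berg and Kesten \cite{BK} in which the witnesses may overlap, at a cost.

\begin{lemma}\label{l.bk}
Let each element $v$ of a finite set be open with probability $p_v>0$, independently. Let $\mathcal W_1,\dots,\mathcal W_j$ be families of subsets, and let $A_i$ be the event that some member of $\mathcal W_i$ is entirely open. Set
\[
\Theta:=\max\prod_vp_v^{(m_v-1)_+},\qquad m_v:=|\{i:\ v\in W_i\}|,
\]
where the maximum is over all choices of open sets $W_i\in\mathcal W_i$, and $\Theta:=0$ if there is no such choice. Then $\EE\Theta\le\prod_i\PP[A_i]$.
\end{lemma}

\begin{proof}
To \emph{split} $v$ means to replace it by $j$ independent copies, of which the $i$th is used only by $\mathcal W_i$. When all elements are split, $\EE\Theta=\prod_i\PP[A_i]$. So it suffices to show that splitting one element $v$ does not decrease $\EE\Theta$.

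Condition on all the other states, and write $p=p_v$. For $I\subset\{1,\dots,j\}$, consider the choices of $W_1,\dots,W_j$ that are open away from $v$ and satisfy $\{i:v\in W_i\}=I$. Let $b(I)$ be the largest value of the product over the other elements among these choices, or $0$ if there are none.

Before splitting, the expectation is
\[
(1-p)\,b(\emptyset)+p\max_Ip^{(|I|-1)_+}b(I).
\]
This equals $b(\emptyset)$, or else $(1-p)b(\emptyset)+p^{|I|}b(I)$ for some $I\ne\emptyset$. After splitting, the expectation is at least $b(\emptyset)$. It is also at least $(1-p^{|I|})b(\emptyset)+p^{|I|}b(I)$ for every $I\neq\emptyset$. Since $1-p\le1-p^{|I|}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.moment}]
We work in $H-D$, and set $p_v=a$ or $p_v=1$ according as $v$ is free or always open. Let $r'$ be the rank of the open part of $H-D$. Then $r\le r'+\delta N$.

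A {\bf code} is a sequence of vertices $c=(x_0,\dots,x_k)$ with the following properties:
\begin{itemize}
\item $k\ge M/L-1$;
\item for each $i<k$, we have $x_{i+1}\notin S_{x_i}$, and some path in $S_{x_i}\cup\{x_{i+1}\}$ joins $x_i$ to $x_{i+1}$;
\item some path in $S_{x_k}$ joins $x_k$ to $x_0$.
\end{itemize}
Concatenating these paths gives a closed walk. By (b), its homology class does not depend on the choice of the paths, and we call it the class of $c$. The class of a set of codes is the sum of their classes. Give $c$ the weight
\[
z(c):=\prod_{i<k}\PP_a[A(x_i,S_{x_i},x_{i+1})].
\]
Summing over $x_k,x_{k-1},\dots,x_0$ in turn, and using (c) and $\delta\le1/2$, we get
\begin{equation}\label{e.codes}
\sum_cz(c)\le C_0N\,2^{2-M/L}.
\end{equation}

Given a finite set $\Xi$ of codes, list all the events $A(x_i,S_{x_i},x_{i+1})$ that appear in their weights, with multiplicity. The witnesses of each event are the corresponding paths, with the last vertex removed. Let $\Theta_\Xi$ be the variable of Lemma \ref{l.bk} for this list. Then $\EE_a\Theta_\Xi\le\prod_{c\in\Xi}z(c)$. We claim that in every configuration
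\begin{equation}\label{e.claim}
2^{r'}\le\sum_\Xi\Theta_\Xi.
\end{equation}

Fix one of the $2^{r'}$ classes. Represent it by an open subgraph $\eta$ with even degrees and as few edges as possible. By (b) and minimality, $\eta$ has no cycle of length at most $M$. Write $2\ell_v$ for the degree of $v$ in $\eta$. There are $\prod_v(2\ell_v-1)!!$ ways of pairing the edges at every vertex of $\eta$, and they give distinct decompositions of $\eta$ into closed trails.

On each trail, choose a direction and a starting point $x_0$. Let $x_{i+1}$ be the first vertex after $x_i$ that is outside $S_{x_i}$. Stop at $x_k$ when the rest of the trail, including its end, lies in $S_{x_k}$. Any $L+1$ vertices span a forest in $\eta$. Hence each of the $k+1$ pieces is a path with at most $L$ edges, and $(k+1)L>M$. So $(x_0,\dots,x_k)$ is a code. For the same reason, $\eta$ and this code determine the trail.

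It follows that distinct trails have distinct codes, and that distinct pairings give distinct sets $\Xi$. All these sets have the class of $\eta$. The pieces provide open witnesses that use each vertex $v$ at most $\ell_v$ times. So the sum of $\Theta_\Xi$ over the sets $\Xi$ of this class is at least
\[
\prod_{v:\ \ell_v\ge1}(2\ell_v-1)!!\;p_v^{\ell_v-1}\ \ge\ \prod_{v:\ \ell_v\ge1}(3p_v)^{\ell_v-1}\ \ge\ 1.
\]
The last step uses that either $p_v\ge1/3$, or $v$ is a free vertex of a surface of bond type and $\ell_v=1$. For the zero class, we take $\Xi=\emptyset$ and $\Theta_\emptyset=1$. Summing over the classes proves \eqref{e.claim}.

Taking expectations, we obtain
\[
\EE_a[2^{r'}]\le\prod_c\bigl(1+z(c)\bigr)\le\exp\sum_cz(c).
\]
Together with \eqref{e.codes}, this completes the proof.
\end{proof}

The sum over pairings above is modeled on Newman's Gaussian inequality for ferromagnets \cite{New}. The next step resembles the Bhattacharyya bound of coding theory.

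\begin{corollary}\label{c.bhat}
Suppose that there is an $(a,a^*,\gamma)$-subcritical family, and that either it has bond type or $a,a^*\ge1/3$. Then
\[
\sqrt{a(1-a^*)}+\sqrt{a^*(1-a)}\le2^{-\gamma/2}.
\]
\end{corollary}

\begin{proof}
Denote the left side by $B$. Then $B^N=\sum_\omega\sqrt{\PP_a[\omega]\,\PP_{1-a^*}[\omega]}$. By Lemma \ref{l.rank} and the Cauchy--Schwarz inequality,
\[
2^gB^N=\sum_\omega\sqrt{2^{r(\omega)}\PP_a[\omega]}\,\sqrt{2^{r^*(\omega)}\PP_{1-a^*}[\omega]}
\le\sqrt{\EE_a[2^r]\ \EE_{1-a^*}[2^{r^*}]}.
\]
Proposition \ref{p.moment} applies to both expectations, the second with open and closed interchanged. Take $N$th roots, let $M\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.root}]
Combine Lemma \ref{l.quot} with Corollary \ref{c.bhat}, and let $a\uparrow p_c$ and $a^*\uparrow1-p_u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.root}]
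Write $p_c=\sin^2\alpha$, $p_u=\sin^2\alpha'$ and $1/(\Delta-1)=\sin^2\alpha_0$, with angles in $[0,\pi/2]$. Then \eqref{e.root} says that $\sin(\alpha'-\alpha)\ge\sqrt{1-2^{-\kappa}}$. Counting paths gives $p_c,p_c^*\ge1/(\Delta-1)$, so \eqref{e.dual} yields $\alpha_0\le\alpha\le\alpha'\le\pi/2-\alpha_0$. Hence
\[
\sin(\alpha'+\alpha)\ge\sin2\alpha_0=\frac{2\sqrt{\Delta-2}}{\Delta-1}.
\]
Now use the identity $p_u-p_c=\sin(\alpha'+\alpha)\sin(\alpha'-\alpha)$.
\end{proof}

On a triangulation we can do better, by changing the parameter only near the large clusters.

\begin{proof}[Proof of Theorem \ref{t.tri}]
Let $G$ be a periodic tiling by triangles with degrees at most $\Delta$. It is its own matching graph, so $p_u=1-p_c$. If $p_c\le1/3$, then $p_u-p_c\ge1/3$, so we may assume that $p_c>1/3$. Let $\theta_k(G)$ be the $\PP_{1/2}$-probability that the open cluster of a vertex has at least $k$ vertices, averaged over a fundamental domain. We show that for every $k$,
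\begin{equation}\label{e.theta}
\beta\log2\le2\Delta\,\theta_k(G)\,(p_u-p_c)^2.
\end{equation}

Fix $a\in(1/3,p_c)$ and $h\in(0,1)$. Take a quotient as in Lemma \ref{l.quot}, with injectivity radius large compared with $k$. Let $Z$ contain each vertex independently with probability $h$. Starting from $Z$, explore one vertex at a time the open clusters that meet $Z$. Make each examined vertex open with probability $1/2$, and each remaining vertex open with probability $a$. Let $\mu_Z$ be the resulting law, given $Z$.

The expected number of examined vertices is at most $(h+\Delta\theta_k+\Delta kh)N$. By the chain rule, each of them contributes $-\frac12\log\bigl(4a(1-a)\bigr)$ to the relative entropy of $\mu_Z$ with respect to $\PP_a$.

By Lemma \ref{l.rank} and symmetry, $\EE_{1/2}[r]=g$. The clusters that meet $Z$ have the same law under $\mu_Z$ as under $\PP_{1/2}$. A cluster with $j$ vertices has rank at most $\Delta j$, and rank $0$ if $j\le M$. Hence the mean of $r$ under $\mu_Z$, averaged over $Z$, is at least $g-\Delta N(1-h)^M$.

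By the entropy inequality, the mean of $r\log2$ under $\mu_Z$ is at most $\log\EE_a[2^r]$ plus the relative entropy. Average over $Z$, apply Proposition \ref{p.moment}, and divide by $N$. Let $M\to\infty$, then $\delta,h\to0$, and then $a\uparrow p_c$. This gives
\[
\beta\log2\le-\Delta\theta_k\log\bigl(4p_c(1-p_c)\bigr).
\]
Since $4p_c(1-p_c)=1-(p_u-p_c)^2$ and $p_u-p_c<1/3$, we obtain \eqref{e.theta}.

Now root $G_n$ at a uniform vertex of a fundamental domain. Every subsequence has a further subsequence that converges locally. The limit is an infinite unimodular planar triangulation. Its mean degree is $\lim(6+6\beta(G_n))=6$, so its mean curvature is zero. Such a map is invariantly amenable \cite[Theorem 1]{AHNR}, and so site percolation on it cannot have infinitely many infinite clusters, by the Burton--Keane argument.

On the other hand, on a locally finite planar graph, site percolation with parameter $1/2$ has either no infinite clusters or infinitely many \cite[Theorem 1]{GHZ}. So the limit has none; compare \cite[Corollary 1.1]{GHZ}. Thus $\lim_k\lim_n\theta_k(G_n)=0$ along the subsequence, and the theorem follows from \eqref{e.theta}.
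\end{proof}

\section{Voronoi Percolation}

Voronoi percolation is site percolation on the Delaunay triangulation of the Poisson process. The mean degree of a typical nucleus is $6+3/(\pi\lambda)$. Indeed, each Voronoi vertex lies on three tiles, and these vertices have density $2\lambda+1/\pi$ \cite[Sections 5 and 6]{BS}.

\begin{lemma}\label{l.vor}
If $0<a<p_c(\lambda)$, then there is an $\bigl(a,a,1/(2\pi\lambda)\bigr)$-subcritical family of site type.
\end{lemma}

\begin{proof}
Fix $\delta$. Given $L$ and $R$, call a nucleus $x$ \emph{good} if two conditions hold. First, $x$ lies in a connected set $S$ with $|S|\le L$ and $\varphi_a(x,S)\le\delta$. Second, the tiles of all nuclei within graph distance $L$ of $x$ are contained in the ball $B(x,R)$. Whether $x$ is good, and its degree if it is, are determined by the nuclei in $B(x,4R)$.

Lemma \ref{l.phi} applies to almost every Delaunay triangulation of $\hh$. So we can choose $L$, and then $R$, such that a typical nucleus $x$ satisfies
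\[
\EE[\deg x;\ x\text{ is not good}]\le\delta/8.
\]

Let $\Sigma$ be a closed orientable hyperbolic surface with injectivity radius greater than $(M+4)R$ and with large area $A=4\pi(g-1)$. Take a Poisson process of intensity $\lambda$ on $\Sigma$. Let $T$ be its Delaunay tessellation, with any nontriangular faces cut along diagonals. All $N$ vertices are free. Let $D$ be the set of vertices that are not good.

Edges of $T-D$ have length at most $R$, so (b) of Definition \ref{d.sub} holds. Part (c) holds with the sets $S\setminus D$.

By Euler's formula, the sum of all the degrees is $6N+12(g-1)$ when $N>0$. Its expectation is therefore at most $\lambda A\bigl(6+3/(\pi\lambda)\bigr)$. The expected sum of the degrees of the good vertices, per unit area, is the same as in $\hh$. Subtracting, we find that $\EE\sum_{x\in D}\deg x\le\lambda A\delta/8$. So this sum is at most $\lambda A\delta/2$ with probability at least $3/4$. Finally, $N/(\lambda A)\to1$ in probability as $A\to\infty$, and $2g/A\to1/(2\pi)$. Hence (a) holds for some realization, with $C_0$ depending only on $\lambda$.
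\end{proof}

\begin{proof}[Proof of Theorem \ref{t.vor}]
Put $\gamma=1/(2\pi\lambda)$ and $s=\gamma/(1+\gamma)$, and recall that $0<p_c(\lambda)<1/2$. Lemma \ref{l.vor}, Proposition \ref{p.width} and Lemma \ref{l.ahl} give
\[
1-2p_c(\lambda)\ge\frac{2s}{1+s}=\frac1{\pi\lambda+1}.
\]
If $p_c(\lambda)>1/3$, then Corollary \ref{c.bhat} gives $4p_c(\lambda)\bigl(1-p_c(\lambda)\bigr)\le2^{-\gamma}$, which is the second bound.
\end{proof}

\section{Graphs That Are Not Planar}

In this section, $G$ is as in Theorem \ref{t.general} and $\omega$ is bond percolation on $G$. Let $e$ be a uniformly random edge at a fixed vertex $o$. All probabilities include the average over $e$. Denote by $f(p)$ the $\PP_p$-probability that the endpoints of $e$ lie in distinct infinite clusters of $\omega\setminus\{e\}$. Fix $a\in(0,p_c)$, and set $\sigma^2:=a(1-a)$.

\begin{proposition}\label{p.f}
For every $p\in(a,1)$, we have $f(p)\le200(p-a)/\sigma^2$.
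\end{proposition}

We start with an averaged form of Hutchcroft's two-ghost inequality \cite{H20}, which goes back to Aizenman, Kesten and Newman \cite{AKN}. We include a proof because we need a constant that does not depend on the degree.

\begin{lemma}\label{l.ghost}
Let $u_n$ be the $\PP_a$-probability that the endpoints of $e$ lie in distinct clusters of $\omega\setminus\{e\}$, each touching at least $n$ edges of $G$. Then $u_n\le12/(\sigma\sqrt n)$.
\end{lemma}

\begin{proof}
All clusters are finite. For a cluster $K$, let $\|K\|$ be the number of edges touching it, and let $h(K)$ be the sum of $\omega(e')-a$ over these edges $e'$. Put $Q:=\sum_K\min(\|K\|,n)$, where the sum is over the one or two clusters touching $e$. Opening $e$ never increases $Q$, and it decreases $Q$ by $n$ on the event defining $u_n$. Hence
\[
\sigma^2nu_n\le-\EE_a[(\omega(e)-a)Q]
=-\EE_a\sum_Kh(K)\min\Bigl(1,\frac n{\|K\|}\Bigr)
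\le2\,\EE_a\Bigl[|h(K_o)|\min\Bigl(1,\frac n{\|K_o\|}\Bigr)\Bigr].
\]
The equality is the Mass Transport Principle. For each cluster $K$ that it touches, an edge $e'$ spreads the mass $(\omega(e')-a)\min(\|K\|,n)$ evenly over the edges touching $K$.

Exploring the cluster $K_o$ of $o$ edge by edge, we can write $h(K_o)=\xi_1+\dots+\xi_{\|K_o\|}$, where the $\xi_k$ are i.i.d., centered, and have variance $\sigma^2$. The weights $c_k:=\min(1,n/k)$ are nonincreasing, and $\sum c_k^2\le2n$. Summation by parts gives
\[
c_m|\xi_1+\dots+\xi_m|\le2\sup_j|c_1\xi_1+\dots+c_j\xi_j|
\]
for every $m$. By Doob's inequality, the supremum has mean at most $2\sigma\sqrt{2n}$. Therefore $\sigma^2nu_n\le8\sigma\sqrt{2n}$.
\end{proof}

We pass from $a$ to $p$ by changing the measure along an exploration, as in \cite{DM}.

\begin{proof}[Proof of Proposition \ref{p.f}]
Put $\chi:=(p-a)/\sigma$. We may assume that $\chi\le1/2$, since otherwise the bound exceeds $1$. Let $n:=\lfloor1/(4\chi^2)\rfloor$, so that $n\ge1/(8\chi^2)$.

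Let $A$ be the decreasing event that the endpoints of $e$ are not connected in $\omega\setminus\{e\}$. Explore from the two endpoints in alternation. At each step, reveal a new edge other than $e$ that touches the known part of the current endpoint's cluster, and stop if there is none. Let $\tau$ be the total number of steps, and $\mathcal F_j$ the information after $\min(j,\tau)$ steps. Then
\[
\PP_a[A,\ \tau\ge2k]\le u_k.
\]
Let $R_j$ be the density of $\PP_p$ with respect to $\PP_a$ on $\mathcal F_j$, and put $y_j:=\EE_a[(R_j-1)_+^2;\,A]$. Since $\PP_p[A\mid\mathcal F_{2n}]\le\PP_a[A\mid\mathcal F_{2n}]$ and $x\le2+(x-1)_+^2$, we have
\begin{equation}\label{e.f}
f(p)\le\PP_p[A,\ \tau\ge2n]\le\EE_a[R_{2n};\ A,\ \tau\ge2n]\le2u_n+y_{2n}.
\end{equation}

Condition on $\mathcal F_j$, on the event $\tau>j$. Under $\PP_a$, the variable $R_{j+1}$ has mean $R_j$ and variance $\chi^2R_j^2$. It is increasing in the state of the next edge, while the conditional probability of $A$ is decreasing in that state. The function $(x-1)_+^2$ has a $2$-Lipschitz derivative. Therefore
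\[
\EE_a\bigl[(R_{j+1}-1)_+^2\mathbf 1_A\mid\mathcal F_j\bigr]
\le\PP_a[A\mid\mathcal F_j]\,\bigl((R_j-1)_+^2+\chi^2R_j^2\bigr).
\]
As $x^2\le2+2(x-1)_+^2$ for $x\ge0$, this gives
\[
y_{j+1}\le(1+2\chi^2)\,y_j+2\chi^2\,\PP_a[A,\ \tau>j].
\]
We have $y_0=0$ and $(1+2\chi^2)^{2n}\le\exp(1)$. By Lemma \ref{l.ghost} and $\sigma\le1/2$,
\[
\sum_{j<2n}\PP_a[A,\ \tau>j]\le1+2\sum_{k\le n}u_k\le\frac{48.5\sqrt n}{\sigma}\le\frac{48.5}{2\chi\sigma}.
\]
Hence $y_{2n}\le132\chi/\sigma$. Also $2u_n\le24\sqrt8\,\chi/\sigma\le68\chi/\sigma$. Now apply \eqref{e.f}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.general}]
We may assume that $p_c<1$. By the definition of the minimal spanning forests, $\int_0^1f(p)\,dp$ is the probability that $e$ lies in the free forest but not in the wired one. The wired forest has expected degree $2$. The expected degree of the free forest is at least that of the free uniform spanning forest, namely $2+2\beta$. For both facts, see \cite[Section 3]{LPS}. Hence $\kappa\le\int_0^1f(p)\,dp$.

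Clearly $f=0$ below $p_c$. Also $f=0$ on $(p_u,1)$, since the infinite cluster is unique there \cite{HP}. Letting $a\uparrow p_c$ in Proposition \ref{p.f} and integrating, we obtain
\[
\kappa\le\frac{100\,(p_u-p_c)^2}{p_c(1-p_c)}.\qedhere
\]
\end{proof}

\section{Open Problems}

\begin{question}
For tilings with bounded degrees and bounded tiles, what is the smallest possible order of $p_u-p_c$ as $\kappa\to0$?
\end{question}

A finely subdivided tiling looks flat up to distances of order $\kappa^{-1/2}$. Following the heuristic in \cite[Section 7]{BS}, one may compare this length with the Euclidean correlation length $|p-p_c|^{-4/3}$, which suggests the order $\kappa^{3/8}$. We cannot prove any exponent smaller than $1/2$, even in the setting of Theorem \ref{t.tri}.

\begin{question}
Does bond percolation on every periodic tiling satisfy
\[
\kappa\le\frac{(p_u-p_c)^2}{(p_u+p_c)(2-p_u-p_c)}\ ?
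\]
\end{question}

Regular trees give equality. If $p_c$ and $p_u$ approach a common value in $(0,1)$, then Theorem \ref{t.root} gives this inequality up to a factor that tends to $1/\log2$.

\begin{question}
Can the restrictions $p_c>1/3$ and $p_u<2/3$ be removed from the site version of Theorem \ref{t.root}, at the price of a universal constant in the exponent, when $\beta\le1$?
\end{question}

\begin{question}
Without planarity, is \eqref{e.old} the best bound that depends only on $\kappa$?
\end{question}

\end{document}
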